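\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic center leaves and discretized Anosov flows]{Partially hyperbolic diffeomorphisms with many periodic center leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a partially hyperbolic diffeomorphism preserving a one-dimensional center foliation. We prove that an iterate of $f$ is a discretized Anosov flow as soon as the leaves outside a transversally zero-dimensional $\sigma$-compact set are periodic. Dynamical coherence, transitivity and bounded periods are not assumed. If one strong bundle is one-dimensional, and $f$ is non-wandering or has a dense center leaf, any non-meager set of periodic leaves suffices. In every center dimension $k\geq 3$ we give a dynamically coherent example with a dense center leaf that fixes all center leaves and has unbounded center displacement.
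\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. A $C^1$ diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} when there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$, with $E^s$ and $E^u$ non-zero, and an integer $\ell\geq1$ such that
$$\|Df^\ell v^s\|<\tfrac12,\qquad \|Df^{-\ell}v^u\|<\tfrac12,\qquad \|Df^\ell v^s\|<\|Df^\ell v^c\|<\|Df^\ell v^u\|$$
for all unit vectors $v^\sigma\in E^\sigma$ based at a common point. We write $f\in\PH_{c=1}(M)$ if $\dim E^c=1$. A \emph{center foliation} is a continuous foliation $\W^c$ with $C^1$ leaves tangent to $E^c$. The distance along its leaves is denoted by $d_c$, and is infinite between different leaves.

\begin{definition}
A map $f\in\PH_{c=1}(M)$ is a \emph{discretized Anosov flow} if $f(x)=X_{\tau(x)}(x)$ for all $x$, where $\tau:M\to\R$ is continuous and $X_t$ is a continuous flow whose velocity is a continuous nowhere vanishing vector field.
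\end{definition}

By \cite[Proposition 3.3]{Mar1}, this happens exactly when $d_c(x,f(x))$ is bounded for some center foliation. Martinchich showed in \cite[Theorem 1.2]{Mar2} that such a bound exists under three hypotheses: $f$ is \emph{dynamically coherent} (there are invariant foliations tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, intersecting along $\W^c$), some center leaf is dense, and $f$ fixes every center leaf. He asked whether the third hypothesis is enough by itself \cite[Question 1.4]{Mar2}; see also \cite[Question 1.3]{Gog}.

In this article we study how much of the third hypothesis is needed. We call a leaf $W$ \emph{periodic} if $f^n(W)=W$ for some $n\geq1$, which may depend on $W$. A \emph{transversal} is a compact embedded $C^1$ disc of codimension one that is transverse to $E^c$. A union of center leaves is \emph{thin} if its intersection with each transversal can be covered by countably many compact totally disconnected sets. Countable unions of leaves, or of laminations with Cantor transversals, are thin. A thin set can be dense, and can even have full volume.

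\begin{thm}\label{thmthin}
Let $f\in\PH_{c=1}(M)$ preserve a center foliation $\W^c$. If the union of the non-periodic leaves is thin, then some iterate of $f$ is a discretized Anosov flow. If the union of the non-fixed leaves is thin, then $f$ itself is a discretized Anosov flow.
\end{thm}

This contains \cite[Theorem 1.2]{Mar2}. The statement asked for in \cite[Question 1.4]{Mar2} is the case in which the exceptional set is empty and all periods are equal to one.

When one of the strong bundles is a line bundle and there is recurrence, information on an arbitrarily small open set is enough.

\begin{thm}\label{thmlocal}
Let $f\in\PH_{c=1}(M)$ preserve a center foliation $\W^c$, and suppose that $\dim E^s=1$ or $\dim E^u=1$. Assume that $\W^c$ has a dense leaf or that $f$ has no wandering points. If the union of the periodic leaves is not meager, then some iterate of $f$ is a discretized Anosov flow. If the union of the fixed leaves is not meager, then $f$ itself is a discretized Anosov flow.
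\end{thm}

The dimension hypothesis always holds in dimensions three and four:

\begin{cor}
Let $\dim M\leq4$, and let $f\in\PH_{c=1}(M)$ be transitive or volume preserving, with an invariant center foliation. Then either an iterate of $f$ is a discretized Anosov flow, or the center leaf of a generic point is not periodic.
\end{cor}

The recurrence hypothesis in Theorem \ref{thmlocal} cannot be removed (Remark \ref{rmkrecurrence}). Our last result shows that the bound on $d_c(x,f(x))$ does not extend to arbitrary center dimension, even under all three hypotheses of \cite{Mar2}.

\begin{thm}\label{thmexample}
For every $k\geq3$ there is a dynamically coherent partially hyperbolic diffeomorphism $f$ of a closed $(k+3)$-manifold, with $\dim E^c=k$, such that $\W^c$ has a dense leaf, $f$ fixes every leaf of $\W^c$, and $\sup_x d_c(x,f^n(x))=\infty$ for every $n\geq1$.
\end{thm}

We do not know whether such an example exists with $k=2$, or with $f$ transitive. We have also been unable to settle the following question. Remark \ref{rmkobstruction} identifies the only possible obstruction.

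\begin{quest}\label{questlocal}
Does Theorem \ref{thmlocal} hold when both strong bundles have dimension at least two?
\end{quest}

The closest predecessor of Theorem \ref{thmlocal} is a theorem of Bonatti and Wilkinson \cite[Theorem 2]{BW}. It concerns transitive dynamically coherent maps in dimension three, and assumes that all center leaves in the local stable manifold of a periodic center circle are periodic. Other results on center fixing maps in dimension three are in \cite{BFFP} and \cite[Theorem D]{Mar1}. Theorem \ref{thmexample} is built on the example of Bonatti, Parwani and Potrie \cite{BPP}, who observed that their map fixes every center-unstable leaf.

Both positive results rest on one mechanism. If the center displacement is very large along paths of definite size, then some transverse continuum stays small under center holonomy for all time. Such a continuum can meet only countably many periodic leaves. This takes the place of the expansivity argument of \cite[Section 4]{Mar2}. Extracting a continuum in this way is a standard device in Kato's theory of continuum-wise expansivity \cite{Kat}; see \cite{ACP,ACT} for flows. To control the periods we adapt Montgomery's proof \cite{Mon} that pointwise periodic homeomorphisms of connected manifolds are periodic. Our use of a one-dimensional strong bundle has an analogue for compact center foliations in \cite{DMM}.

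Sections \ref{secflow} to \ref{secparallel} develop the common tools. Theorems \ref{thmthin} and \ref{thmlocal} are proved in Sections \ref{secthin} and \ref{seclocal}. Section \ref{secexample} proves Theorem \ref{thmexample} and can be read on its own.

\section{The center flow and its holonomy}\label{secflow}

Until the end of Section \ref{seclocal}, $f\in\PH_{c=1}(M)$ preserves a center foliation $\W^c$. Its compact leaves are called \emph{circles} and the others \emph{lines}. We use a metric in which $Df|_{E^s}$ and $Df^{-1}|_{E^u}$ have norm at most $\lambda<1$. The strong foliations are $\W^s$ and $\W^u$, with leafwise distances $d_s$ and $d_u$. We write $\W^\sigma_\delta(x)$ for the closed leafwise ball of radius $\delta$ about $x$, and $\W^\sigma_\delta(A)$ for the union of these balls over $x\in A$.

We replace $M$ by the double cover formed by the orientations of $E^c$, and $f$ by the lift induced by $Df$. Then $\W^c$ is the orbit foliation of a unit speed flow $X_t$, the \emph{center flow}, and $f$ preserves the orientation of the orbits. The deck involution commutes with $f$. The cover may have two components, but a non-empty open and closed set that is invariant under the involution is all of $M$.

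Periodic leaves lift to periodic leaves, and thin or non-meager sets lift to sets of the same kind. The absence of wandering points passes to finite covers and to iterates. If the original foliation has a dense leaf, then $X_t$ has no wandering points, because every non-empty open set is visited at an unbounded set of times by one of the lifts of that leaf.

Fix a smooth hyperplane field $N$ transverse to $E^c$ and set
$$T_\epsilon(x)=\exp_x\{v\in N_x:\|v\|\leq\epsilon\}.$$
For a small $r_0$, the discs $T(x)=T_{r_0}(x)$ are transversals, and distinct times at which an orbit meets one of them are uniformly separated. Let $\pi_x$ be the projection of a neighborhood of $x$ to $T(x)$ along short center arcs. The \emph{holonomy} along the orbit of $x$ is given, for $y\in T(x)$, by
$$H^x_t(y)=X_{\theta(t)}(y)\in T(X_t(x)),$$
where $\theta$ is continuous and $\theta(0)=0$. It can be continued uniquely for as long as it stays in the interior of these discs. It depends continuously on $(x,y,t)$, and $\theta$ is increasing and uniformly bi-Lipschitz.

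In place of dynamical coherence we use the following fact; see \cite[Theorem 6.1]{HPS} or \cite[Lemma 2.1]{Mar1}. For $\delta>0$ small and every $x$, the set
$$D^{cs}(x)=\W^s_{4\delta}(\W^c_{4\delta}(x))$$
is an embedded disc with $C^1$ interior tangent to $E^s\oplus E^c$, and the stable discs that form it are disjoint. By transversality it meets each unstable disc of radius $4\delta$ at most once. The disc $D^{cu}(x)$ is defined symmetrically.

\begin{definition}
A \emph{center path} is a path $t\mapsto X_{\theta(t)}(x)$ with $\theta$ continuous. A \emph{link} over an interval $I$ is a triple $(p,w,q)$ of continuous maps $I\to M$ such that $p$ and $q$ are center paths and
$$w(t)\in\W^s_\delta(p(t))\cap\W^u_\delta(q(t))\quad\text{for all }t\in I.$$
\end{definition}

Fix $r\in(0,r_0)$ much smaller than $\delta$. Two center paths $p_0,q$ with $d(p_0(t),q(t))\leq2r$ for all $t$ \emph{determine a link} $(p,w,q)$, in which $w(t)$ is the point of $D^{cs}(p_0(t))\cap\W^u_\delta(q(t))$ and $p(t)\in\W^c_\delta(p_0(t))$. The center, stable and unstable distances involved tend to zero with $d(p_0(t),q(t))$.

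\begin{lemma}\label{lemmalinks}
Let $F=f^n$ with $n\in\Z$. Let $(p,w,q)$ and $(p',w',q')$ be links over $I$ with $q'=F\circ q$. If $(p',w')$ and $(F\circ p,F\circ w)$ agree at one point of $I$, they agree on $I$.
\end{lemma}

\begin{proof}
The set where they agree is closed. Let $t_1$ belong to it. For $t$ near $t_1$, both $p'(t)$ and $Fp(t)$ lie in $\W^c_\delta(p'(t_1))$. The strong foliations are continuous and have simply connected leaves, so $d_s(Fp(t),Fw(t))$ and $d_u(Fw(t),Fq(t))$ are continuous in $t$. In particular they are less than $2\delta$ near $t_1$. Hence $Fw(t)$ and $w'(t)$ both equal the only point of $D^{cs}(p'(t_1))\cap\W^u_{4\delta}(q'(t))$. The stable discs in $D^{cs}(p'(t_1))$ are disjoint, so $Fp(t)=p'(t)$ as well. The set is therefore open.
\end{proof}

We say that $y\in T_r(x)$ \emph{follows $x$} on an interval $I\ni0$ if $H^x_t(y)$ is defined and lies in $T_r(X_t(x))$ for every $t\in I$. This is a closed condition on $(x,y)$.

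\begin{prop}\label{propcountable}
For every $x\in M$, at most countably many of the points that follow $x$ on $\R$ lie in periodic leaves.
\end{prop}

\begin{proof}
Otherwise, for some $F=f^n$ with $n\geq1$, uncountably many points $y$ follow $x$ on $\R$ and satisfy $F(y)=X_a(y)$ for some $a\in\R$. Choose one such $a$ for each $y$. An uncountable subset of $M\times\R$ contains one of its accumulation points, so among these pairs there are $(y_k,a_k)\to(y,a)$ with $y_k\neq y$.

Put $q(t)=X_t(y_k)$ for $t\in\R$. Since $y$ and $y_k$ both follow $x$, the path $q$ stays within $2r$ of a reparametrization of the orbit of $y$. They determine a link $(p,w,q)$ with $p(t)=X_{\sigma_k(t)}(y)$, where $\sigma_k\to\id$ uniformly on compact sets as $k\to\infty$. Write $F\circ q=q\circ\phi$, where $\phi$ is an increasing homeomorphism of $\R$ with $\phi(0)=a_k$.

As $k\to\infty$, the points $Fp(0)$ and $p(a_k)$ tend to $X_a(y)$ along its center plaque, and the distances $d_s(Fp(0),Fw(0))$ and $d_u(Fw(0),q(a_k))$ tend to zero. For large $k$, uniqueness of the intersection with $D^{cs}(X_a(y))$ gives $Fw(0)=w(a_k)$ and $Fp(0)=p(a_k)$. By Lemma \ref{lemmalinks},
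$$F\circ p=p\circ\phi,\qquad F\circ w=w\circ\phi\qquad\text{on }\R.$$
The bounded functions $h_s=d_s(p,w)$ and $h_u=d_u(w,q)$ thus satisfy $h_s\circ\phi\leq\lambda^nh_s$ and $h_u\leq\lambda^n h_u\circ\phi$. Taking suprema shows that both vanish. Hence $y_k=p(0)=X_{\sigma_k(0)}(y)$. Since $y,y_k\in T(x)$ and $\sigma_k(0)\to0$, we get $y_k=y$ for large $k$, a contradiction.
\end{proof}

\begin{cor}\label{corcircles}
There are at most countably many periodic circles. Their union meets each transversal in a countable set.
\end{cor}

\begin{proof}
Suppose there are uncountably many. Attach to each a pair $(y,a)$ formed by one of its points and its length. Some pair $(x,a_0)$ has uncountably many others in each of its neighborhoods. If $(y,a)$ is close enough to $(x,a_0)$, then $\pi_x(y)$ follows $x$ on $[0,a_0]$ and is fixed by $H^x_{a_0}$, so it follows $x$ on $\R$. This contradicts Proposition \ref{propcountable}. The second statement holds because a circle meets a transversal in a finite set.
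\end{proof}

We will use two facts from dimension theory \cite[Chapters II and IV]{HW}. A countable union of compact totally disconnected sets is zero-dimensional, so it contains no continuum with more than one point. The complement of a zero-dimensional set in a connected manifold of dimension at least two is dense and connected. The second fact applies to transversals, since $E^s$ and $E^u$ are non-zero.

\section{The center displacement functions}\label{secdisplacement}

For $n\geq1$ and $L>0$ consider the compact set
$$P_{n,L}=\{x\in M: d_c(x,f^n(x))\leq L\}.$$
These sets, with $n$ and $L$ integers, cover the union of the periodic leaves.

\begin{definition}
For $n\neq0$, let $U_n$ be the set of points having a neighborhood on which $f^n(x)=X_{\tau(x)}(x)$ for some continuous function $\tau$. Let $U=\bigcup_{n\geq1}U_n$.
\end{definition}

By Corollary \ref{corcircles} the lines are dense in $U_n$. The local functions $\tau$ are therefore unique, and they define a continuous function $\tau_n:U_n\to\R$.

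Put $\kappa_n(x,t)=\int_0^t\|Df^n|_{E^c(X_s(x))}\|\,ds$, so that $f^n(X_t(x))=X_{\kappa_n(x,t)}(f^n(x))$. If a function $\tau$ as above is given on an open subset of a transversal, the formula
$$\tau(X_t(y))=\tau(y)+\kappa_n(y,t)-t$$
provides one near every point of every leaf through that subset. Thus $U_n$ is open and saturated by center leaves. It is also invariant under $f$ and under the deck involution.

For $x\in U_n$, the map
$$\phi_x(t)=t+\tau_n(X_t(x))=\tau_n(x)+\kappa_n(x,t)$$
is an increasing bi-Lipschitz homeomorphism of $\R$, with constants depending only on $n$, and $f^n(X_t(x))=X_{\phi_x(t)}(x)$. Hence $U_n\subset U_{kn}$ and $\tau_{kn}(x)=\phi_x^k(0)$ for all $k\neq0$. In particular
\begin{equation}\label{eqmonotone}
|\tau_n|\leq|\tau_{kn}|\quad\text{on }U_n\text{, for }k\geq1.
\end{equation}
It also follows that $\tau_n$ and $\tau_{-n}$ have opposite signs, and absolute values comparable up to a factor depending only on $n$. The first lemma is the local form of \cite[Proposition 3.1]{Mar1}.

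\begin{lemma}\label{lemmanonzero}
For $n\geq 1$ the function $\tau_n$ has no zeros.
\end{lemma}

\begin{proof}
If $\tau_n(x)=0$, then $f^n$ fixes $x$ and keeps each point near $x$ in its own plaque of a flow box. Take $y\neq x$ close to $x$ in $\W^s(x)$. Its forward $f^n$-orbit remains in the plaque of $y$ and converges to $x$, which lies in another plaque. This is impossible.
\end{proof}

\begin{lemma}\label{lemmabounded}
Let $D$ be an open subset of the interior of a transversal. If $P_{n,L}$ contains a dense subset of $D$, then $D\subset U_n$. In particular, $U_n\neq\emptyset$ whenever the union of the leaves fixed by $f^n$ is not meager.
\end{lemma}

\begin{proof}
Since $P_{n,L}$ is closed, it contains $D$. Let $Z$ be the countable set of points of $D$ that lie in circles. For $y\in D\setminus Z$ there is a unique $\tau(y)\in\R$ with $f^n(y)=X_{\tau(y)}(y)$, and $|\tau(y)|\leq L$. Uniqueness and boundedness make $\tau$ continuous.

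Let $z\in Z$. The set of limit values of $\tau$ at $z$ is the nested intersection of the compact connected sets $\overline{\tau(D'\setminus Z)}$, where $D'$ runs over small balls about $z$. It is therefore connected. It is also contained in the discrete set $\{t:X_t(z)=f^n(z)\}$, so it is a single point. Thus $\tau$ extends continuously to $D$. The last statement follows from Baire's theorem.
\end{proof}

Let $z$ be an interior point of a transversal $T$, and suppose that $\W^c(z)$ is a line fixed by $f^n$. There is a unique $a$ with $f^n(z)=X_a(z)$. Composing $X_{-a}\circ f^n$ with the local projection to $T$ gives a germ of homeomorphism
$$g_n:(T,z)\to(T,z).$$
It is the only germ of a map of $T$ that fixes $z$ and has the form $y\mapsto X_{-b(y)}(f^n(y))$ with $b$ continuous. It has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} One has $g_{kn}=g_n^k$, and $z\in U_n$ if and only if $g_n=\id$.
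\item\label{G2} For every $L$, the germ $g_n$ fixes all points of $P_{n,L}\cap T$ close enough to $z$.
\item\label{G3} The germ $g_n$ preserves the trace on $T$ of every $f$-invariant union of leaves.
\end{enumerate}
For \ref{G2}, note that if $y_j\to z$ and $f^n(y_j)=X_{a_j}(y_j)$ with $|a_j|\leq L$, then $a_j\to a$ by uniqueness of $a$.

Newman's theorem \cite{New} says that a finite order homeomorphism of a connected manifold is the identity if it fixes a non-empty open set pointwise. A germ of finite order is represented by a finite order homeomorphism of a connected open neighborhood. So \emph{a finite order germ at $z$ is trivial if its fixed set has interior points arbitrarily close to $z$}.

\begin{prop}\label{propperiod}
For $n\geq1$ the set $U_n$ is closed in $U$. Hence a connected subset of $U$ is contained in every $U_n$ that it meets.
\end{prop}

\begin{proof}
Suppose $z\in U\cap\partial U_n$. Choose a multiple $m=kn$ and an open ball $D\subset T(z)\cap U_m$ about $z$ on which $|\tau_m|\leq L$. By \eqref{eqmonotone}, $\overline{U_n}\cap D\subset P_{n,L}$.

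Suppose that some $z'\in D\cap\partial U_n$ lies in a line. The germ $g_n$ at $z'$ has finite order by \ref{G1}, and is the identity on $U_n$ near $z'$ by \ref{G2}. Newman's theorem gives $g_n=\id$, so $z'\in U_n$, which is absurd.

Thus $D\cap\partial U_n$ is countable by Corollary \ref{corcircles}. Its complement in $D$ is connected and meets $U_n$, so it is contained in $U_n$, and hence in $P_{n,L}$. Lemma \ref{lemmabounded} now gives $z\in U_n$, a contradiction.
\end{proof}

The next statement reduces Theorems \ref{thmthin} and \ref{thmlocal} to the equality $U=M$. Note that thin sets are meager.

\begin{prop}\label{propreduction}
If $U=M$, then an iterate of the original diffeomorphism is a discretized Anosov flow. If moreover the original diffeomorphism fixes a non-meager union of leaves, it is itself a discretized Anosov flow.
\end{prop}

\begin{proof}
By compactness $U_n=M$ for some $n\geq 1$, and $\tau_n$ is bounded. The bound on $d_c(x,f^n(x))$ descends from the cover, and \cite[Proposition 3.3]{Mar1} applies.

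Let $W$ be a line fixed by the original map. Each of its two lifts projects injectively to $W$, so by Lemma \ref{lemmanonzero} the original map has no fixed point in $W$. It therefore preserves the orientation of $W$, and $f$ fixes both lifts. Under the additional hypothesis, Corollary \ref{corcircles} and Lemma \ref{lemmabounded} then give $U_1\neq\emptyset$. By Proposition \ref{propperiod}, $U_1=M$, and we may take $n=1$.
\end{proof}

\section{Large displacement and parallel continua}\label{secparallel}

\begin{definition}
A \emph{parallel continuum} at $z$ is a compact connected set $\Delta\subset T_r(z)$, with $z\in\Delta\neq\{z\}$, all of whose points follow $z$ on $\R$.
\end{definition}

By Proposition \ref{propcountable}, only countably many points of a parallel continuum lie in periodic leaves. We now show how such a continuum arises from unbounded displacement.

\begin{prop}\label{propparallel}
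Fix $n\geq1$ and $\eta\in(0,r)$. Suppose that $\alpha_k:[0,1]\to T(x_k)\cap U_n$ are continuous paths with
$$\alpha_k(0)=x_k,\qquad\alpha_k(1)\notin T_\eta(x_k),\qquad|\tau_n(x_k)|\to\infty.$$
Then there is a parallel continuum $\Delta$ at some point $z$. Moreover, $(z,\Delta)$ is a limit of pairs $(X_t(x_k),H^{x_k}_t(\beta))$, where $\beta=\alpha_k([0,s])$ for some $s$ and all points of $\beta$ follow $x_k$ on an interval containing $0$ and $t$.
\end{prop}

\begin{proof}
Let $I_k$ be the closed interval with endpoints $\tau_n(x_k)$ and $\tau_{-n}(x_k)$. Every bounded subset of $\R$ lies in $I_k$ for large $k$. Given $\epsilon\in(0,\eta)$, let $\beta_{k,\epsilon}=\alpha_k([0,s])$, with $s$ maximal such that this set lies in $T_\epsilon(x_k)$ and all its points follow $x_k$ on $I_k$. Note that $s<1$.

Suppose first that, for some $\epsilon$, the set $\beta_{k,\epsilon}$ meets $\partial T_\epsilon(x_k)$ for infinitely many $k$. A Hausdorff limit of these sets is then a parallel continuum.

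Otherwise, for each $\epsilon$ choose $k$ such that $\beta=\beta_{k,\epsilon}$ misses $\partial T_\epsilon(x_k)$. By maximality of $s$ and compactness of $I_k$, there is $t_\epsilon\in I_k$ such that $H^{x_k}_{t_\epsilon}(\beta)$ meets $\partial T_r(X_{t_\epsilon}(x_k))$. For small $\epsilon$, the holonomy at the endpoints of $I_k$ is given by
\begin{equation}\label{eqends}
H^{x_k}_{\tau_{\pm n}(x_k)}(y)=\pi_{f^{\pm n}(x_k)}\big(f^{\pm n}(y)\big),\qquad y\in\beta.
\end{equation}
Indeed, since $\beta\subset U_n$, each side is reached from $y$ by flowing for a time that is continuous in $y$. Both are hitting times of $T(f^{\pm n}(x_k))$, and they agree at $y=x_k$. Distinct hitting times are uniformly separated and $\beta$ is connected, so they agree on $\beta$.

By \eqref{eqends}, the images of $\beta$ at the two endpoints of $I_k$ have diameters tending to zero with $\epsilon$. The image at time $t_\epsilon$ has diameter at least $r$. Uniform continuity of the flow on bounded time intervals forces the distance from $t_\epsilon$ to both endpoints of $I_k$ to tend to infinity. Any Hausdorff limit of $H^{x_k}_{t_\epsilon}(\beta)$ as $\epsilon\to0$ is therefore a parallel continuum.
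\end{proof}

\begin{cor}\label{corbounded}
Assume that there is no parallel continuum. If $V$ is a connected open subset of a transversal and $V\subset U_n$, then $\tau_n$ is bounded on $V$.
\end{cor}

\begin{proof}
Suppose $x_k\in V$ and $|\tau_n(x_k)|\to\infty$. Fix a small $\eta'>0$ less than half the diameter of $V$. From each $x_k$ take a path in $V$ that stops when it first reaches distance $\eta'$ from $x_k$. Its projection by $\pi_{x_k}$ lies in $U_n$. The transversal is compact and meets each short center arc at most once, so the projected path ends outside $T_\eta(x_k)$ for some $\eta>0$ independent of $k$. Proposition \ref{propparallel} gives a parallel continuum.
\end{proof}

\section{Thin sets of non-periodic leaves}\label{secthin}

Here we prove Theorem \ref{thmthin}. Assume that the non-periodic leaves form a thin set. By Proposition \ref{propcountable}, a parallel continuum would be covered by countably many compact totally disconnected sets. So there is none, and Corollary \ref{corbounded} applies.

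The set $B=M\setminus U$ is a closed $f$-invariant union of leaves. By Proposition \ref{propreduction} it suffices to show that it is empty. Suppose it is not, and fix a transversal $T$ whose interior meets $B$. In this section a \emph{ball} is an open ball in the interior of $T$, and boundaries are taken in $T$.

\begin{lemma}\label{lemmanotzero}
If a ball $D$ meets $B$, then $B\cap D$ is not zero-dimensional. In particular it is uncountable.
\end{lemma}

\begin{proof}
Otherwise $D\setminus B$ is open, dense in $D$ and connected. It lies in some $U_n$ by Proposition \ref{propperiod}, and $\tau_n$ is bounded on it by Corollary \ref{corbounded}. Then $D\subset U_n$ by Lemma \ref{lemmabounded}, a contradiction.
\end{proof}

The transversal $T$ is covered by the sets $P_{n,L}$ together with countably many compact totally disconnected sets. By Baire's theorem, applied to the part of $B$ in the interior of $T$, there is a ball $D$ such that $B\cap D$ is non-empty and contained in one of these sets. By Lemma \ref{lemmanotzero} this set is some $P_{n,L}$, and by Corollary \ref{corcircles} some $z\in B\cap D$ lies in a line.

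Using \ref{G2}, shrink $D$ about $z$ so that the germ $g_n$ at $z$ is represented by an embedding
$$g:D\to T,\qquad g(y)=X_{-b(y)}(f^n(y)),$$
with $b$ continuous, which fixes every point of $B\cap D$.

\begin{lemma}\label{lemmacomponents}
The map $g$ is the identity on every connected component $V$ of $D\setminus B$.
\end{lemma}

\begin{proof}
By Proposition \ref{propperiod} and Corollary \ref{corbounded}, there is a multiple $m=kn$ such that $V\subset U_m$ and $\tau_m$ is bounded on $V$.

The set $\partial V\cap D\subset B$ is uncountable. If it were countable, then $D\setminus\partial V$ would be connected, hence equal to $V$, and $B\cap D$ would be countable. So we can choose $z'\in\partial V\cap D$ in a line. Since $g(z')=z'$, the germ of $g$ at $z'$ is the germ $g_n$ attached to $z'$. By \ref{G1} and \ref{G2}, $g^k$ is the identity on $V$ near $z'$.

In this paragraph all sets and maps are germs at $z'$. The open set
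$$\Omega=V\cup g(V)\cup\dots\cup g^{k-1}(V)$$
is $g$-invariant, and $g^k$ is the identity on it. By \ref{G3} its boundary lies in $B$, so $g$ is the identity on $\partial\Omega$. Hence the map $\hat g$ equal to $g$ on $\Omega$ and to the identity elsewhere is a homeomorphism with $\hat g^k=\id$. If $\Omega$ were dense in a neighborhood of $z'$, then $g^k=\id$ and $z'\in U_m$, contrary to $z'\in B$. So the open set complementary to $\overline\Omega$ accumulates at $z'$, and Newman's theorem gives $\hat g=\id$.

Thus $g$ is the identity on a non-empty open subset of $V$. That subset lies in $U_n$, and $\tau_n=b$ on it. By Proposition \ref{propperiod}, $V\subset U_n$. For $y\in V$ we now have $X_{\tau_n(y)-b(y)}(y)=g(y)\in T$. Non-zero return times to $T$ are bounded away from zero, so the continuous function $\tau_n-b$ vanishes on all of the connected set $V$.
\end{proof}

It follows that $g$ is the identity on $D$. Then $z\in U_n$ by \ref{G1}, which contradicts $z\in B$. This proves Theorem \ref{thmthin}.

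\section{Non-meager sets of periodic leaves}\label{seclocal}

We turn to Theorem \ref{thmlocal}. Replacing $f$ by its inverse if necessary, assume $\dim E^u=1$. By Lemma \ref{lemmabounded} there is $n\geq1$ with $U_n\neq\emptyset$. Put $F=f^n$. By Proposition \ref{propreduction} it suffices to prove that $U_n=M$. Recall from Section \ref{secflow} that $F$ or $X_t$ has no wandering points.

Let $G$ be the set of points of $U_n$ whose $\alpha$-limit set and $\omega$-limit set under $F$ both meet $U_n$.

\begin{lemma}\label{lemmaG}
The set $G$ is a union of center leaves and is dense in $M$. For every $x\in G$, the leaves $\W^s(x)$ and $\W^u(x)$ lie in $U_n$.
\end{lemma}

\begin{proof}
For $x\in U_n$ let $\gamma_x$ be the orbit segment of $x$ between times $0$ and $\tau_n(x)$. It is a compact subset of $U_n$, it varies continuously with $x$, and $F(\gamma_x)=\gamma_{F(x)}$. By Lemma \ref{lemmanonzero}, the increasing homeomorphism $\phi_x$ has no fixed points. So for every $t$ there is an integer $j(t)$ such that $\phi_x^{j(t)}(0)$ lies between $t$ and $\phi_x(t)$. This gives
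\begin{equation}\label{eqdomain}
F^{j(t)}(x)\in\gamma_{X_t(x)}.
\end{equation}
As $t$ tends to the two ends of $\R$, $j(t)$ tends to the two ends of $\Z$, in some order.

Suppose $x'=X_t(x)\in G$. By \eqref{eqdomain}, $F^{i+j(t)}(x)\in\gamma_{F^i(x')}$ for all $i$. Along a subsequence for which $F^i(x')$ converges in $U_n$, these points accumulate in $U_n$. Hence $x\in G$, and $G$ is a union of leaves.

If $F$ has no wandering points, the points that are recurrent for $F$ in both directions are dense, and those in $U_n$ belong to $G$. If $X_t$ has no wandering points, the points that are recurrent for the flow in both directions are dense, and by \eqref{eqdomain} those in $U_n$ belong to $G$. In both cases $\overline G=\overline{U_n}$.

If $x\in G$ and $y\in\W^s(x)$, then $x$ and $y$ have the same $\omega$-limit set. Some iterate of $y$ therefore lies in the open invariant set $U_n$, and so does $y$. The same holds for $\W^u(x)$. By continuity of the foliations, $\overline{U_n}$ is saturated by $\W^s$, $\W^c$ and $\W^u$. It is thus open, since $\W^u_\delta(D^{cs}(x))$ is a neighborhood of $x$. It is also closed and invariant under the deck involution, so it equals $M$.
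\end{proof}

The next lemma recovers the part of dynamical coherence that we need.

\begin{lemma}\label{lemmacoherence}
Let $(p,w,q)$ be a link over $I$, with $p$ contained in $G$. If $w=p$ at one point of $I$, then $w=p$ on $I$.
\end{lemma}

\begin{proof}
It suffices to show that the closed set $\{w=p\}$ is open in $I$. Let $t_1$ belong to it, and put $x=p(t_1)$ and $y=q(t_1)\in\W^u_\delta(x)\subset U_n$. Choose $j_i\to+\infty$ such that $x_i=F^{-j_i}(x)$ converges to a point of $U_n$. Then $y_i=F^{-j_i}(y)$ converges to the same point.

By Lemma \ref{lemmanonzero}, on an interval $J$ that is a neighborhood of $t_1$ in $I$ we can write $q(t)=X_{\theta(t)}(y)$, with $\theta(t_1)=0$ and $\theta(t)$ between $\tau_{-n}(y)$ and $\tau_n(y)$. Then
$$F^{-j_i}q(t)=X_{\theta_i(t)}(y_i),$$
with $\theta_i(t_1)=0$ and $\theta_i(t)$ between $\tau_{-n}(y_i)$ and $\tau_n(y_i)$. In particular the functions $\theta_i$ are uniformly bounded on $J$.

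For large $i$ the center paths $X_{\theta_i(t)}(x_i)$ and $F^{-j_i}q(t)$ are therefore within $2r$ of each other. They determine a link $(p',w',F^{-j_i}q)$ over $J$, with $p'(t_1)=w'(t_1)=x_i$. By Lemma \ref{lemmalinks}, $p'=F^{-j_i}p$ and $w'=F^{-j_i}w$ on $J$. Thus $d_s(p,w)\leq\lambda^{nj_i}\delta$ on $J$ for all large $i$, and $w=p$ there.
\end{proof}

\begin{prop}\label{propcu}
If $U_n\neq M$, there is a parallel continuum $\Delta$ at some point $z$ with $\Delta\subset\W^u_\delta(\W^c_\delta(z))$.
\end{prop}

\begin{proof}
The set $U_n$ is dense. If $\tau_n$ were bounded, some $P_{n,L}$ would be all of $M$, and Lemma \ref{lemmabounded} would give $U_n=M$. So there are $x_k\in G$ with $|\tau_n(x_k)|\to\infty$. Take an unstable path from $x_k$ to a point at a small fixed distance, and let $\alpha_k$ be its projection by $\pi_{x_k}$. It lies in $U_n$ by Lemma \ref{lemmaG}. Proposition \ref{propparallel} yields $(z,\Delta)$ as a limit of pairs $(X_t(x_k),H^{x_k}_t(\beta))$.

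Let $y=\pi_{x_k}(y')\in\beta$, with $y'$ in the unstable path. Let $q$ be the short center path from $y'$ to $y$, followed by $s\mapsto H^{x_k}_s(y)$ for $s$ between $0$ and $t$. Let $p_0$ be the constant path at $x_k$, followed by $s\mapsto X_s(x_k)$. If the unstable path is short enough, $p_0$ and $q$ are within $2r$ of each other. The link they determine has $w=p=x_k$ at its initial point. By Lemma \ref{lemmacoherence} it has $w=p$ at its final point, which means that
$$H^{x_k}_t(y)\in\W^u_\delta\big(\W^c_\delta(X_t(x_k))\big).$$
This inclusion passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlocal}]
Suppose $U_n\neq M$, and take $\Delta$ from Proposition \ref{propcu}. Since $\dim E^u=1$, the disc $D^{cu}(z)$ is a surface, and its interior meets $T(z)$ transversally in a $C^1$ curve. The tangent line of this curve lies in $E^c\oplus E^u$ and differs from $E^c$, so it is transverse to $E^s\oplus E^c$. The continuum $\Delta$ lies in this curve, and hence contains an arc of it.

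Choose $v\in G$ close to an interior point of this arc. The hypersurface $D^{cs}(v)$ meets the arc by transversality, and is contained in $U_n$ by Lemma \ref{lemmaG}. As $U_n$ is open, a whole subarc of $\Delta$ lies in periodic leaves. This contradicts Proposition \ref{propcountable}.
\end{proof}

\begin{remark}\label{rmkobstruction}
The assumption $\dim E^u=1$ was used only in the last proof. So in any dimension, a counterexample to Question \ref{questlocal} must have a parallel continuum in a center-unstable disc and, by symmetry, another in a center-stable disc. In particular, the answer is positive if every non-trivial continuum in a transversal meets uncountably many periodic leaves.
\end{remark}

\section{Center fixing maps with higher-dimensional center}\label{secexample}

We first recall the example of \cite[Sections 4, 8 and 9]{BPP}, with time rescaled so that it is obtained from a time one map.

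There is an Anosov flow $\varphi_t$ on a closed $3$-manifold $M_0$ whose non-wandering set consists of a non-trivial transitive attractor $A$ and a non-trivial transitive repeller $R$. The complement of $A\cup R$ has two components $V_1$ and $V_2$, each of which is the flow saturation of a transverse torus. These tori are incompressible; see also \cite{Bru}. There are coordinates $(x,y,t)\in\mathbb T^2\times\R$ on $V_1$ in which the flow is translation in $t$. The diffeomorphism $h:M_0\to M_0$ equals $\varphi_1$ outside $V_1$, and on $V_1$ it is
$$h(x,y,t)=(x,\,y+\rho(t+1),\,t+1),$$
where $\rho:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. Since $y\in\R/\Z$, one has $h=\varphi_1$ near $A\cup R$.

The map $h$ is partially hyperbolic and dynamically coherent, and its center bundle is uniquely integrable \cite[Theorems 1.1 and 9.4]{BPP}. Let $\mathcal F$ be its center-unstable foliation. It agrees with the weak unstable foliation of $\varphi_t$ near $R$, where their tangent bundles agree. It also agrees with it on $A$, which is a union of leaves, because the center and strong unstable leaves of $h$ through points of $A$ are those of $\varphi_1$.

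\begin{remark}\label{rmkrecurrence}
The map $h$ fixes every center leaf in the open set $V_2$, but no iterate of $h$ fixes all center leaves \cite[Theorem 9.6]{BPP}. So Theorem \ref{thmlocal} fails without its recurrence hypothesis, already in dimension three.
\end{remark}

The fact that $h$ fixes the leaves of $\mathcal F$ is noted in \cite[Remark 9.7]{BPP}. We need the following more precise statement.

\begin{prop}\label{propexample}
The foliation $\mathcal F$ has a dense leaf, and $h$ fixes each of its leaves. For every $n\geq1$, the distance from $p$ to $h^n(p)$ along $\mathcal F$ is an unbounded function of $p\in M_0$.
\end{prop}

\begin{proof}
Put $\sigma(t)=\sum_{j\geq0}\rho(t-j)$, a locally finite sum with $\sigma(t+1)=\sigma(t)+\rho(t+1)$. Define a diffeomorphism $\Psi$ of $M_0\setminus A$ by
$$\Psi(x,y,t)=(x,y+\sigma(t),t)\ \text{ on }V_1,\qquad\Psi=\id\ \text{ on }R\cup V_2.$$
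It is the identity near $R$, and $\Psi\circ\varphi_1=h\circ\Psi$. Every backward orbit in $M_0\setminus A$ tends to $R$, so $\Psi$ carries the weak unstable foliation of $\varphi_t$ to $\mathcal F$. Thus $\psi_s=\Psi\circ\varphi_s\circ\Psi^{-1}$ is a flow along the leaves of $\mathcal F$ on $M_0\setminus A$, with $\psi_1=h$. Since $h=\varphi_1$ on $A$, every leaf is fixed. The weak unstable leaf of a dense orbit of $R$ is dense in $M_0\setminus A$, so its image under $\Psi$ is a dense leaf of $\mathcal F$.

Let $p=(x,y,t)\in V_1$ with $t>0$. Then $\sigma(t+n)-\sigma(t)=n$. The paths $\psi_{[0,n]}(p)$ and $\varphi_{[0,n]}(p)$ have the same endpoints, and together they form a loop that winds $n$ times in the $y$ direction. By incompressibility this loop is not contractible in $M_0$.

A weak unstable leaf without periodic orbits is a plane, so all but countably many leaves of $\mathcal F$ are planes. Choose $z\in A$ in a plane leaf. A generic point of the basin of $A$ has $\omega$-limit set equal to $A$ under $\varphi_t$, and $V_1$ is an open invariant subset of this basin. Hence there are points $p_j\in V_1$, with positive $t$ coordinate, that converge to $z$. After a small perturbation they lie in plane leaves of $\mathcal F$.

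Suppose that the displacement of $h^n$ along $\mathcal F$ is bounded. Join $p_j$ to $h^n(p_j)$ by leafwise paths $\beta_j$ of bounded length. Along a subsequence they converge uniformly to a path $\beta$ in the leaf of $z$, from $z$ to $\varphi_n(z)$. This leaf is a plane, so $\beta$ and $\varphi_{[0,n]}(z)$ form a contractible loop. For large $j$, the nearby loop formed by $\beta_j$ and $\varphi_{[0,n]}(p_j)$ is then contractible in $M_0$. But the leaf of $p_j$ is also a plane, so $\beta_j$ is homotopic to $\psi_{[0,n]}(p_j)$ with fixed endpoints. We saw that this path forms a non-contractible loop with $\varphi_{[0,n]}(p_j)$, a contradiction.
\end{proof}

To conclude, we make $\mathcal F$ part of the center foliation of a product.

\begin{proof}[Proof of Theorem \ref{thmexample}]
Let $Y_t$ be the suspension flow of a hyperbolic automorphism of $\mathbb T^2$, on a $3$-manifold $M_1$. Use a metric in which the flow has unit speed and its strong bundles have rates $e^{\pm\mu t}$. Choose $S>0$ with $e^{\mu S}>2\max\{\|Dh\|,\|Dh^{-1}\|\}$, and define
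$$f=h\times Y_S\times\id\quad\text{on}\quad M_0\times M_1\times\mathbb T^{k-3}.$$
Consider the invariant splitting
$$E^s=E^s_h\oplus E^s_Y,\qquad E^c=T\mathcal F\oplus\R\dot Y\oplus T\mathbb T^{k-3},\qquad E^u=E^u_Y.$$
The bundle $E^s_h$ is uniformly contracted and is dominated by $T\mathcal F$, while $f$ is isometric on the other two summands of $E^c$. By the choice of $S$, $E^s_Y$ is contracted more, and $E^u_Y$ is expanded more, than any vector in $E^c$. So the splitting is partially hyperbolic, with $\dim E^c=k$.

Let $\W^{ws}_Y$ and $\W^{wu}_Y$ be the weak foliations of $Y_t$. The product foliations
$$M_0\times\W^{ws}_Y\times\mathbb T^{k-3}\qquad\text{and}\qquad\mathcal F\times\W^{wu}_Y\times\mathbb T^{k-3}$$
are invariant and tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, so $f$ is dynamically coherent. The center leaves are the products of a leaf of $\mathcal F$, an orbit of $Y_t$ and $\mathbb T^{k-3}$. By Proposition \ref{propexample} and transitivity of $Y_t$, each is fixed by $f$ and one is dense. Finally, the projection to $M_0$ sends center paths to paths along $\mathcal F$ and does not increase length. Hence $d_c(x,f^n(x))$ is unbounded for every $n\geq1$.
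\end{proof}

\end{document}
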